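\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title[Regularization by noise without sewing]{A short proof of pathwise
regularization by noise for the evolutionary $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bechtold and Wichmann on the
evolutionary $p$-Laplace system with a singular potential that is shifted along
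a path with regular local time. The chain rule and Fubini's theorem replace the
Sewing Lemma, and one application of Schauder's theorem then solves the singular
equation directly. The argument works for every positive H\"older exponent of
the local time and shows that robustified solutions satisfy the equation
pointwise almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Fix $p\in(1,\infty)$, $T>0$, $N\in\mathbb N$ and a bounded Lipschitz domain
$\Omega\subset\R^d$. This note concerns the system
\begin{equation}\label{eq:problem}
\begin{aligned}
\partial_t u-\Div S(\nabla u)&=b(u-w) &&\text{ in }(0,T)\times\Omega,\\
u&=0 &&\text{ on }(0,T)\times\partial\Omega,\\
u(0,\cdot)&=u_0 &&\text{ in }\Omega,
\end{aligned}
\end{equation}
with $S(\xi)=\abs{\xi}^{p-2}\xi$, a potential $b:\R^N\to\R^N$ and a continuous
path $w:[0,T]\to\R^N$. Bechtold and Wichmann \cite[Theorem~1.1]{BW} proved that
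\eqref{eq:problem} can be solved for potentials that merely lie in a Lebesgue
space, if the local time $L$ of $w$ is regular enough. Their solutions are
called robustified: the time integral of $b(u-w)$ is defined as a limit of
Riemann sums.

Their proof mollifies $b$, solves the mollified problems, and obtains uniform
bounds from the Sewing Lemma. The limit is then identified by the Aubin--Lions
Lemma, a stability result for sewings and Minty's Lemma. Uniqueness takes a
second mollification. We use none of these four lemmas and no approximating
equations. Our proof has the following two ingredients.

\subsection*{Monotone operator theory}
Suppose that the right-hand side of \eqref{eq:problem} is replaced by a given
square integrable function $f$. The problem is then a forced gradient flow of a
convex energy. By a classical theorem of Brezis it has a solution $u=Gf$, which
depends continuously on $f$ and satisfies
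\begin{equation}\label{eq:intro-energy}
\norm{\partial_t u}_{L^2}^2\le \tfrac2p\norm{\nabla u_0}_{L^p}^p+\norm{f}_{L^2}^2 .
\end{equation}
This theorem involves neither $b$ nor $w$. It is the only result on evolution
equations that we quote.

\subsection*{Pathwise regularization without sewing}
The sewing argument of \cite{BW} treats $u$ as a $1/2$-H\"older continuous path
in $L^2(\Omega)$. But \eqref{eq:intro-energy} says more: for almost every $x$,
the path $y=u(\cdot,x)$ is absolutely continuous. For such a path and a test
function $f$, the chain rule and Fubini's theorem give
\[
\int_0^T f(y_t-w_t)\dd t
=(f*L_T)(y_0)+\int_0^T\big(f*\nabla(L_T-L_t)\big)(y_t)\cdot\dot y_t\dd t .
\]
No derivative of $f$ appears on the right. The resulting estimate extends to
$f=\abs{b}^2$, and integration in $x$ yields
\begin{equation}\label{eq:intro-key}
\norm{b(u-w)}_{L^2}^2\lesssim 1+\norm{\partial_t u}_{L^2}.
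\end{equation}

\subsection*{Application to the shifted problem}
The norm $\norm{\partial_t u}_{L^2}$ is squared in \eqref{eq:intro-energy} but
not in \eqref{eq:intro-key}. Hence the map $v\mapsto G(b(v-w))$ preserves a
large compact convex set, and Schauder's theorem provides a solution. The result
is as follows; the solution concepts are defined in Section~\ref{sec:setup}.

\begin{theorem}\label{thm:main}
Let $u_0\in L^2(\Omega)\cap W^{1,p}_0(\Omega)$, $1\le r\le q<\infty$ and
$b\in L^{2q}(\R^N;\R^N)$. Let $w:[0,T]\to\R^N$ be a continuous path with local
time $L\in C^{0,\gamma}([0,T];W^{1,r'}(\R^N))$, where $\gamma\in(0,1)$. Put
\[
M:=\norm{b}_{L^{2q}(\R^N)}^2\norm{L}_{C^{0,\gamma}([0,T];W^{1,r'}(\R^N))}.
\]
\begin{enumerate}
\item\label{it:equiv} Robustified and strong solutions of \eqref{eq:problem}
are the same.
\item\label{it:exist} There is a robustified solution $u$ with
\begin{equation}\label{eq:apriori}
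\begin{aligned}
&\norm{u}_{L^\infty(0,T;L^2(\Omega))}^2
+\norm{\nabla u}_{L^\infty(0,T;L^p(\Omega))}^p\\
&\quad+\norm{\partial_t u}_{L^2((0,T)\times\Omega)}^2
+\norm{\Div S(\nabla u)}_{L^2((0,T)\times\Omega)}^2\\
&\qquad\le C\big(\norm{u_0}_{L^2(\Omega)}^2
+\norm{\nabla u_0}_{L^p(\Omega)}^p+M+M^2\big).
\end{aligned}
\end{equation}
The constant $C$ depends only on $p$, $T$ and the Lebesgue measures of $\Omega$
and $w([0,T])$.
\item\label{it:unique} The robustified solution is unique if, for some
$\lambda\ge0$,
\begin{equation}\label{eq:monotone}
(b(y)-b(z))\cdot(y-z)\le\lambda\abs{y-z}^2\quad\text{for all }y,z\in\R^N .
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~1.1 of \cite{BW} consists of \eqref{it:exist} and \eqref{it:unique} for
$\gamma>1/2$ and $\lambda=0$. Its a priori bound is displayed with an
unspecified constant and with $M^2$ in place of $M+M^2$. That form follows from
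\eqref{eq:apriori}, with constant $C$ if $M=0$ and $C(1+M^{-1})$ if $M>0$; in
particular the constant $2C$ works whenever $M\ge1$. The summand $M$ does occur
in the proof of \cite[Corollary~4.3]{BW}, and it cannot be dropped if the
constant is to be independent of $b$. This is shown by the next example, which
is verified in the Appendix.

\begin{example}\label{ex:linear}
Let $w$ be as in Theorem~\ref{thm:main} and $u_0=0$. Choose
$g\in C_c^\infty(\R^N;\R^N)$ with $\abs{g}=1$ on $-w([0,T])$ and let
$b=\varepsilon g$. There is no family of robustified solutions for which the
left-hand side of \eqref{eq:apriori} is $O(M^2)$ as $\varepsilon\downarrow0$.
\end{example}

\begin{rem}
We allow $\lambda>0$ because \eqref{eq:monotone} with $\lambda=0$ forces a
potential $b\in L^{2q}$ to vanish almost everywhere. Indeed, on almost every
line in the $i$-th coordinate direction, the component $b_i$ is monotone and
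belongs to $L^{2q}(\R)$, so it is zero. The proof below does not use this
observation.
\end{rem}

\subsection*{Remarks on the literature}
The pathwise approach to regularization by noise is due to Catellier and
Gubinelli \cite{CG}. It was developed further by Galeati and Gubinelli
\cite{GG} and, in terms of local times, by Harang and Perkowski \cite{HP}. From
\cite{BW} we keep the idea of using the strong energy estimate, letting the
local time act on $\abs{b}^2$, and absorbing the resulting linear term. In the
later paper \cite{BW2}, the same authors construct weak solutions for
distributional potentials by sewing in Besov spaces. Our argument does not
address that setting. We know of no earlier proof of \cite[Theorem~1.1]{BW}
other than the original one.

Both of our ingredients have precedents. Geman and Horowitz \cite{GH} showed
that a real function with a smooth local time still has a local time after an
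absolutely continuous perturbation. Lemma~\ref{lem:path} is a quantitative
version of their principle in $\R^N$. Nonlinear Young integrals along paths of
finite variation are covered, by sewing, in \cite[Theorem~3.1]{ART}. Combining
Brezis' theorem with a fixed point theorem is also an established method; see
Arendt and Hauer \cite{AH}. Their theorem does not apply here. It requires a
perturbation that is continuous on all of $L^2$ and grows at most linearly, as
well as compactness in $L^2(\Omega)$, which fails for small $p$.

\subsection*{Outline of the paper}
Section~\ref{sec:setup} fixes notation and the solution concepts.
Section~\ref{sec:classical} treats the problem with a given force, and
Section~\ref{sec:robust} proves the estimates for $b(u-w)$. Existence and
uniqueness follow in Section~\ref{sec:construction}. The Appendix verifies
Example~\ref{ex:linear} and states the classical theorems that we use.

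\section{Mathematical setup}\label{sec:setup}

The assumptions of Theorem~\ref{thm:main} are in force from now on. We set
$I:=[0,T]$ and $\Omega_T:=(0,T)\times\Omega$. The conjugate exponent of $m$ is
$m'$, and $\abs{E}$ is the Lebesgue measure of a set $E$. A subscript $t$ means
evaluation at time $t$.

\subsection*{Function spaces}
Spaces over $I$ carry the subscript $t$, spaces over $\Omega$ the subscript $x$,
and spaces over $\R^N$ no subscript. We use the norm
$\norm{g}_{W^{1,m}}=\norm{g}_{L^m}+\norm{\nabla g}_{L^m}$ and write
$(\cdot,\cdot)$ for the inner product of $L^2_x$. Let
\begin{gather*}
V:=L^2_x\cap W^{1,p}_{0,x},\qquad \mathbb W:=W^{1,2}(0,T;L^2_x),\\
\mathbb X:=\big\{v\in\mathbb W\cap L^\infty_tW^{1,p}_{0,x}:\
\Div S(\nabla v)\in L^2(\Omega_T)\big\}.
\end{gather*}
We always represent $v\in\mathbb W$ by
$v_t(x)=v_0(x)+\int_0^t\partial_t v(s,x)\dd s$. Then $t\mapsto v_t(x)$ is
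absolutely continuous for almost every $x$, and
\begin{equation}\label{eq:holder}
\norm{v_t-v_s}_{L^2_x}\le\abs{t-s}^{1/2}\norm{\partial_t v}_{L^2(\Omega_T)} .
\end{equation}
In particular $\mathbb X\subset C^{0,1/2}_tL^2_x$, so $\mathbb X$ is the
solution class of \cite[Definition~2.2]{BW}.

\subsection*{Local time}
By definition, $L_t$ is the Lebesgue density of the occupation measure
$E\mapsto\abs{\{\tau\in[0,t]:w_\tau\in E\}}$. With $L_{s,t}:=L_t-L_s$, we
therefore have, for bounded Borel functions $f$, $z\in\R^N$ and $s\le t$,
\begin{equation}\label{eq:occupation}
\int_s^t f(z-w_\tau)\dd\tau=(f*L_{s,t})(z).
\end{equation}
Both $L_{s,t}$ and $\nabla L_{s,t}$ vanish outside the compact set $w(I)$. By
H\"older's inequality,
\begin{equation}\label{eq:L}
\norm{L_{s,t}}_{W^{1,m'}}\le\Lambda\abs{t-s}^\gamma
\quad\text{for every }m\in[r,\infty),
\end{equation}
where $\Lambda:=\max\{1,\abs{w(I)}\}\norm{L}_{C^{0,\gamma}_tW^{1,r'}}$. For such
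$m$ and $f\in L^m$, the function $f*L_{s,t}$ is thus bounded and continuous.

\subsection*{Solution concepts}

\begin{definition}[Strong]
A strong solution of \eqref{eq:problem} is a function $u\in\mathbb X$ with
initial value $u_0$ such that $\partial_t u-\Div S(\nabla u)=b(u-w)$ almost
everywhere in $\Omega_T$.\footnote{In \cite[Definition~2.1]{BW}, strong
solutions must also satisfy $b(u-w)\in L^{p'}_tW^{-1,p'}_x$. This is automatic
for $p\ge2$ and plays no role in \cite[Theorem~1.1]{BW}.}
\end{definition}

For $v\in\mathbb W$ consider the germ $A^v_{s,t}:=(b*L_{s,t})(v_s)$. Its sewing
is the limit in $L^2_x$
\begin{equation}\label{eq:sewing}
(\mathcal IA^v)_{s,t}:=\lim_{\abs{\mathcal P}\to0}\
\sum_{[s',t']\in\mathcal P}A^v_{s',t'}
\end{equation}
along partitions $\mathcal P$ of $[s,t]$ whose mesh $\abs{\mathcal P}$ tends to
zero. Corollary~\ref{cor:potential} will show that this limit exists.

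\begin{definition}[Robustified, {\cite[Definition~2.2]{BW}}]
A robustified solution of \eqref{eq:problem} is a function $u\in\mathbb X$ with
initial value $u_0$ such that, for all $t\in I$,
\begin{equation}\label{eq:robustified}
u_t-u_0-\int_0^t\Div S(\nabla u_s)\dd s=(\mathcal IA^u)_{0,t}
\quad\text{in }L^2_x .
\end{equation}
\end{definition}

\section{Classical a priori bounds for a given force}\label{sec:classical}

We first specialize Brezis' theorem to the $p$-Laplace operator.

\begin{lemma}\label{lem:forced}
There is a continuous map $G:L^2(\Omega_T)\to C^0_tL^2_x$ with the following
properties. The function $u=Gf$ belongs to $\mathbb X$, has initial value $u_0$
and solves $\partial_t u-\Div S(\nabla u)=f$. For all $t\in I$,
\begin{equation}\label{eq:energy}
\begin{aligned}
\frac2p\norm{\nabla u_t}_{L^p_x}^p
&+\int_0^t\Big(\norm{\partial_t u_s}_{L^2_x}^2
+\norm{\Div S(\nabla u_s)}_{L^2_x}^2\Big)\dd s\\
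&=\frac2p\norm{\nabla u_0}_{L^p_x}^p+\int_0^t\norm{f_s}_{L^2_x}^2\dd s .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal J(v):=\frac1p\norm{\nabla v}_{L^p_x}^p$ for $v\in V$ and
$\mathcal J:=\infty$ on $L^2_x\setminus V$. This functional is convex. It is
lower semicontinuous on $L^2_x$, because a sequence on which it is bounded has a
weakly convergent subsequence in $W^{1,p}_{0,x}$. If $h\in\partial\mathcal J(v)$
and $\xi\in C_c^\infty(\Omega)$, then
$\varepsilon\mapsto\mathcal J(v+\varepsilon\xi)-\varepsilon(h,\xi)$ is minimal
at $0$. Differentiating there gives $h=-\Div S(\nabla v)$.

Let $u=Gf$ be the solution from Theorem~\ref{thm:brezis} with $H=L^2_x$ and
$\varphi=\mathcal J$. It depends continuously on $f$. With
$h=f-\partial_t u=-\Div S(\nabla u)$, we have for almost every $t$
\[
\norm{f_t}_{L^2_x}^2=\norm{\partial_t u_t+h_t}_{L^2_x}^2
=\norm{\partial_t u_t}_{L^2_x}^2+\norm{h_t}_{L^2_x}^2
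+2\frac{\mathrm d}{\mathrm dt}\mathcal J(u_t).
\]
Integration gives \eqref{eq:energy}, and hence $u\in\mathbb X$.
\end{proof}

\section{Robust a priori bounds for the shifted potential}\label{sec:robust}

The regularizing effect of $w$ enters only through the following lemma on paths
in $\R^N$.

\begin{lemma}\label{lem:path}
Let $y:I\to\R^N$ be absolutely continuous, $m\in[r,\infty)$, and let $f\in L^m$
be a scalar or vector-valued Borel function. Then
\begin{equation}\label{eq:path-bound}
\int_0^T\abs{f(y_\tau-w_\tau)}\dd\tau
\le\Lambda T^\gamma\norm{f}_{L^m}\Big(1+\int_0^T\abs{\dot y_\tau}\dd\tau\Big),
\end{equation}
and, for $0\le s\le t\le T$,
\begin{equation}\label{eq:path-error}
\abs{\int_s^t f(y_\tau-w_\tau)\dd\tau-(f*L_{s,t})(y_s)}
\le\Lambda\abs{t-s}^\gamma\norm{f}_{L^m}\int_s^t\abs{\dot y_\tau}\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
By considering $\abs{f}$, and $e\cdot f$ for unit vectors $e$, we may assume
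that $f$ is scalar. Suppose first that $f\in C_c^\infty(\R^N)$. We use
\eqref{eq:occupation} and the chain rule, and then Fubini's theorem and
\eqref{eq:occupation} again:
\begin{align*}
\int_s^t f(y_\tau-w_\tau)\dd\tau-(f*L_{s,t})(y_s)
&=\int_s^t\!\int_s^\tau
\nabla f(y_\sigma-w_\tau)\cdot\dot y_\sigma\dd\sigma\dd\tau\\
&=\int_s^t(\nabla f*L_{\sigma,t})(y_\sigma)\cdot\dot y_\sigma\dd\sigma .
\end{align*}
By H\"older's inequality and \eqref{eq:L}, the function
$\nabla f*L_{\sigma,t}=f*\nabla L_{\sigma,t}$ is bounded by
$\Lambda\abs{t-s}^\gamma\norm{f}_{L^m}$. This proves \eqref{eq:path-error} for
test functions.

Let $\mu$ be the image of Lebesgue measure on $I$ under $y-w$. We take
$(s,t)=(0,T)$ and use $\abs{f*L_{0,T}}\le\Lambda T^\gamma\norm{f}_{L^m}$ to
obtain, for all $f\in C_c^\infty(\R^N)$,
\[
\abs{\int_{\R^N}f\dd\mu}\le K\norm{f}_{L^m},\qquad
K:=\Lambda T^\gamma\Big(1+\int_0^T\abs{\dot y_\tau}\dd\tau\Big).
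\]
Since $m<\infty$, duality shows that $\mu$ has a Lebesgue density whose
$L^{m'}$-norm is at most $K$. H\"older's inequality now gives
\eqref{eq:path-bound} for every Borel function $f\in L^m$. By
\eqref{eq:path-bound} and \eqref{eq:L}, both sides of \eqref{eq:path-error} are
continuous in $f\in L^m$. Hence \eqref{eq:path-error} extends by density.
\end{proof}

We apply the lemma to the paths $y_t=v_t(x)$, where $v\in\mathbb W$. If
$Z\subset\R^N$ is a Borel null set, then \eqref{eq:path-bound} with
$f=\mathbf 1_Z$ shows that $v-w\notin Z$ almost everywhere in $\Omega_T$. Thus
$b(v-w)$ is measurable and, up to a null set, independent of the representative
of $b$.

\begin{cor}\label{cor:potential}
\leavevmode
\begin{enumerate}
\item\label{it:bound} There is a constant $c_0=c_0(T,\abs{\Omega},\abs{w(I)})$
such that, for all $v\in\mathbb W$,
\begin{equation}\label{eq:key}
\norm{b(v-w)}_{L^2(\Omega_T)}^2
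\le c_0M\big(1+\norm{\partial_t v}_{L^2(\Omega_T)}\big).
\end{equation}
\item\label{it:cont} On each set
$\mathbb W_R:=\{v\in\mathbb W:\norm{\partial_t v}_{L^2(\Omega_T)}\le R\}$, the
map $v\mapsto b(v-w)$ is continuous from $L^1(\Omega_T)$ to $L^2(\Omega_T)$.
\item\label{it:ident} For $v\in\mathbb W$ the limit \eqref{eq:sewing} exists,
and
\[
(\mathcal IA^v)_{s,t}=\int_s^t b(v_\tau-w_\tau)\dd\tau .
\]
\end{enumerate}
\end{cor}

\begin{proof}
\eqref{it:bound} Take $f=\abs{b}^2$ and $m=q$ in \eqref{eq:path-bound} and
integrate over $\Omega$. This gives
\[
\norm{b(v-w)}_{L^2(\Omega_T)}^2\le\Lambda T^\gamma\norm{b}_{L^{2q}}^2
\big(\abs{\Omega}+\norm{\partial_t v}_{L^1(\Omega_T)}\big).
\]
Now use the Cauchy--Schwarz inequality and $T^\gamma\le\max\{1,T\}$.

\eqref{it:cont} For $g\in C_c^\infty(\R^N;\R^N)$, the map $v\mapsto g(v-w)$ is
continuous from $L^1(\Omega_T)$ to $L^2(\Omega_T)$, since
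$\abs{g(y)-g(z)}^2\le2\norm{g}_{L^\infty}\norm{\nabla g}_{L^\infty}\abs{y-z}$.
Let $g\to b$ in $L^{2q}$. By \eqref{eq:key} for the potential $b-g$, these maps
converge to $v\mapsto b(v-w)$ uniformly on $\mathbb W_R$. The limit is therefore
continuous.

\eqref{it:ident} Take $f=b$ and $m=2q$ in \eqref{eq:path-error} and sum over a
partition $\mathcal P$ of $[s,t]$. Almost everywhere in $\Omega$,
\[
\bigg|\int_s^t b(v_\tau-w_\tau)\dd\tau
-\sum_{[s',t']\in\mathcal P}A^v_{s',t'}\bigg|
\le\Lambda\abs{\mathcal P}^\gamma\norm{b}_{L^{2q}}
\int_0^T\abs{\partial_t v_\tau}\dd\tau .
\]
The last integral belongs to $L^2_x$, so the right-hand side tends to zero in
$L^2_x$ as $\abs{\mathcal P}\to0$.
\end{proof}

By part \eqref{it:ident}, equation \eqref{eq:robustified} is the time-integrated
form of $\partial_t u-\Div S(\nabla u)=b(u-w)$, and all three terms lie in
$L^2(\Omega_T)$. This proves Theorem~\ref{thm:main}\,\eqref{it:equiv}.

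\section{Construction of the solution}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\eqref{it:exist}]
Put $E_0:=\frac2p\norm{\nabla u_0}_{L^p_x}^p$ and define $R\ge0$ by
\[
R^2:=2E_0+2c_0M+c_0^2M^2 .
\]
Since $c_0MR\le\frac12c_0^2M^2+\frac12R^2$, we have
\begin{equation}\label{eq:R}
E_0+c_0M(1+R)\le R^2 .
\end{equation}
Consider the set
\[
\mathbb K:=\Big\{v\in\mathbb W_R:\ v_0=u_0,\quad
\tfrac2p\norm{\nabla v}_{L^p(\Omega_T)}^p\le TR^2\Big\}.
\]
It is convex and contains the constant path $u_0$. By \eqref{eq:holder} it is
bounded in $\mathbb W$ and in $W^{1,1}(\Omega_T)$. The Rellich--Kondrachov
theorem shows that it is relatively compact in $L^1(\Omega_T)$. It is also
closed there. Indeed, an $L^1$-convergent sequence in $\mathbb K$ converges
weakly in $\mathbb W$, its gradients converge weakly in $L^p(\Omega_T)$, and the
constraints pass to weak limits.

For $v\in\mathbb K$ let $\Phi(v):=G(b(v-w))$. By
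Corollary~\ref{cor:potential}\,\eqref{it:cont} and Lemma~\ref{lem:forced}, the
map $\Phi$ is continuous for the norm of $L^1(\Omega_T)$. By \eqref{eq:energy},
\eqref{eq:key} and \eqref{eq:R}, the function $u=\Phi(v)$ satisfies, for all
$t\in I$,
\begin{equation}\label{eq:closed}
\frac2p\norm{\nabla u_t}_{L^p_x}^p
+\int_0^t\Big(\norm{\partial_t u_s}_{L^2_x}^2
+\norm{\Div S(\nabla u_s)}_{L^2_x}^2\Big)\dd s\le R^2 .
\end{equation}
Hence $\Phi(\mathbb K)\subset\mathbb K$, and Schauder's theorem gives a fixed
point $u=\Phi(u)$. This is a strong solution, and therefore a robustified one.
By \eqref{eq:closed} and \eqref{eq:holder}, the left-hand side of
\eqref{eq:apriori} is at most
\[
2\norm{u_0}_{L^2_x}^2+\big(2T+\tfrac p2+1\big)R^2 .
\]
Inserting the value of $R^2$ proves \eqref{eq:apriori}.
\end{proof}

\subsection{Uniqueness}
Since robustified solutions are strong, the usual energy argument applies. The
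next lemma contains Theorem~\ref{thm:main}\,\eqref{it:unique}.

\begin{lemma}
Assume \eqref{eq:monotone}. If $u$ and $v$ are robustified solutions with
initial values $u_0$ and $v_0$, then
\[
\norm{u_t-v_t}_{L^2_x}\le e^{\lambda t}\norm{u_0-v_0}_{L^2_x}
\quad\text{for all }t\in I.
\]
\end{lemma}

\begin{proof}
Subtract the two pointwise equations and test with $z:=u-v$. For almost every
$t$ we have $z_t\in V$, and we may integrate by parts because
$C_c^\infty(\Omega)$ is dense in $V$ (see the Appendix). By the monotonicity of
$S$ and \eqref{eq:monotone},
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\norm{z_t}_{L^2_x}^2
&=-\int_\Omega\big(S(\nabla u_t)-S(\nabla v_t)\big):\nabla z_t\dd x\\
&\quad+\big(b(u_t-w_t)-b(v_t-w_t),z_t\big)
\le\lambda\norm{z_t}_{L^2_x}^2 .
\end{align*}
Thus $e^{-2\lambda t}\norm{z_t}_{L^2_x}^2$ is non-increasing.
\end{proof}

\section{Appendix}

\subsection*{Verification of Example~\ref{ex:linear}}
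Here $M^2$ is a fixed multiple of $\varepsilon^4$. Suppose that $u^\varepsilon$
is such a family. Then $u^\varepsilon$, $\partial_t u^\varepsilon$ and
$\Div S(\nabla u^\varepsilon)$ are all $O(\varepsilon^2)$ in $L^2(\Omega_T)$. As
$u^\varepsilon$ is a strong solution,
\[
\norm{g(u^\varepsilon-w)}_{L^2(\Omega_T)}
=\varepsilon^{-1}\norm{\partial_t u^\varepsilon
-\Div S(\nabla u^\varepsilon)}_{L^2(\Omega_T)}=O(\varepsilon).
\]
But $g$ is Lipschitz and $u^\varepsilon\to0$ in $L^2(\Omega_T)$, so the
left-hand side tends to
$\norm{g(-w)}_{L^2(\Omega_T)}=(T\abs{\Omega})^{1/2}>0$. This is a contradiction.

\subsection*{Some classical results}
For a convex function $\varphi$ on a real Hilbert space $H$ and
$\varphi(v)<\infty$, the subdifferential $\partial\varphi(v)$ is the set of all
$h\in H$ with $\varphi(v+\xi)\ge\varphi(v)+(h,\xi)_H$ for every $\xi\in H$.

\begin{theorem}[Brezis {\cite[Th\'eor\`eme~3.6, Lemmes~3.1 and~3.3]{Brezis}}]
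\label{thm:brezis}
Let $\varphi:H\to[0,\infty]$ be convex and lower semicontinuous, and let
$\varphi(u_0)<\infty$. For every $f\in L^2(0,T;H)$ there is a unique
$u\in W^{1,2}(0,T;H)$ with initial value $u_0$ such that
\[
h_t:=f_t-\partial_t u_t\in\partial\varphi(u_t)\quad\text{for almost every }t.
\]
The function $t\mapsto\varphi(u_t)$ is absolutely continuous on $[0,T]$, with
derivative $(h_t,\partial_t u_t)_H$. If $\tilde u$ is the solution for the force
$\tilde f$ and the same initial value, then
$\sup_{t}\|u_t-\tilde u_t\|_H\le\|f-\tilde f\|_{L^1(0,T;H)}$.
\end{theorem}

\begin{theorem}[Schauder {\cite[Theorem~11.1]{GT}}]
A continuous map of a non-empty compact convex subset of a Banach space into
itself has a fixed point.
\end{theorem}

\begin{theorem}[Rellich--Kondrachov {\cite[Theorem~6.3]{AF}}]
If $Q$ is a bounded Lipschitz domain, such as $\Omega_T$, then the embedding of
$W^{1,1}(Q)$ into $L^1(Q)$ is compact.
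\end{theorem}

Finally, we recall why $C_c^\infty(\Omega)$ is dense in $V$. Given $z\in V$,
choose test functions $\xi_n\to z$ in $W^{1,p}_x$ and almost everywhere. Apply
$\theta_k(s):=k\tanh(s/k)$ to each component. By dominated convergence, the test
functions $\theta_k(\xi_n)$ tend to $\theta_k(z)$ in $V$ as $n\to\infty$, and
$\theta_k(z)\to z$ in $V$ as $k\to\infty$.

\end{document}
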